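\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{An elementary construction for the continuity equation\\ past the Sobolev embedding threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Colombo, Colombo and Kumar: past the Sobolev embedding threshold, the $L^q$-norm of a density in $C_tL^q_x$ transported by an incompressible field in $C_tW^{1,p}_x$ can follow any continuous nonnegative profile, up to an arbitrarily small error. The construction moves one small cube at a time along a segment, and its estimates reduce to three geometric sequences. It works in every dimension $d\ge2$, produces nonnegative densities, and covers the optimal range $\frac1p+\frac1q>1+\frac1{dq}$.
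\end{abstract}

\bigskip

\noindent\textbf{MSC:} 35A02; 35Q49; 35D30.\\
\noindent\textbf{Keywords:} Continuity equation; Sobolev vector fields; DiPerna--Lions theory; Flexibility; Nonuniqueness.

\section{Introduction}

The theory of DiPerna and Lions \cite{DL} deals with the continuity equation
\begin{equation}\label{CE}
\partial_t\rho+\diver(\rho b)=0
\end{equation}
when the vector field has only Sobolev regularity in space. If $b\in L^1_tW^{1,p}_x$ is divergence-free and
\begin{equation*}
\frac1p+\frac1q\le1,
\end{equation*}
then every solution $\rho\in L^\infty_tL^q_x$ is Lagrangian, that is, carried by the measure-preserving flow of $b$. Such a solution is determined by its initial datum, and its $L^q$-norm is constant in time.

Both conclusions fail for small exponents. This was discovered by Modena and Sz\'ekelyhidi \cite{MSz} by means of convex integration, and Modena and Sattig \cite{MSa} extended their counterexamples to the range
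\begin{equation}\label{range-Sobolev}
\frac1p+\frac1q>1+\frac1d,
\end{equation}
in which $W^{1,p}$ does not embed in $L^{q'}$, where $q'=q/(q-1)$. Bru\`e, Colombo and De Lellis \cite{BCD} obtained positive counterexamples in the same range. Later Bru\`e, Colombo and Kumar \cite{BCK}, building on \cite{K}, used a self-similar fixed point construction to prove nonuniqueness of nonnegative solutions whenever
\begin{equation}\label{range-sharp}
\frac1p+\frac1q>1+\frac1{dq}.
\end{equation}
This range is optimal. Under the opposite strict inequality, nonnegative solutions are unique by \cite{BCD}. Very recently, Colombo and Sorella \cite{CS} and Huysmans \cite{H} proved uniqueness without a sign condition whenever \eqref{range-sharp} fails and $(p,q)\ne(d,1)$.

Beyond nonuniqueness one may ask for flexibility, in the sense that the $L^q$-norm of the solution approximately follows a given function of time. Adapting a convex integration scheme for the Euler equations \cite{BCK-Euler}, Colombo, Colombo and Kumar \cite[Theorem 1.1]{CCK} proved that for $d\ge3$ flexibility persists slightly beyond \eqref{range-Sobolev}, namely for $1+\frac1d-\frac1p-\frac1q<\delta$ with a small $\delta=\delta(d,q)>0$. The purpose of this note is to give an elementary proof of their theorem. At no extra cost, the argument yields the following stronger form.

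\begin{thm}\label{thm-main}
Let $d\ge2$ and $1<q<\infty$, and set $\delta\coloneqq(dq')^{-1}$. Suppose that $p\ge1$ satisfies
\begin{equation}\label{hyp}
1+\frac1d-\frac1p-\frac1q<\delta.
\end{equation}
Given a continuous function $\phi:[0,1]\to[0,\infty)$ and $\epsilon>0$, one can find a divergence-free field $b\in C\big([0,1],L^{q'}\cap W^{1,p}(\T^d;\R^d)\big)$ and a nonnegative density $\rho\in C\big([0,1],L^q(\T^d)\big)$ with
\begin{equation*}
\partial_t\rho+\diver(\rho b)=0\quad\text{in $(0,1)\times\T^d$},\qquad
\max_{t\in[0,1]}\Big|\norm{\rho(t)}_{L^q}-\phi(t)\Big|<\epsilon.
\end{equation*}
\end{thm}

\noindent Condition \eqref{hyp} is the same as \eqref{range-sharp}. When it fails, solutions are Lagrangian by \cite[Theorem 1.1]{CS}, so $\delta$ cannot be increased. In \cite{CCK} it is asked whether convex integration can reach this value of $\delta$. Theorem \ref{thm-main} is the statement requested there, although our iteration is not convex integration in the usual sense, and we make no claim about nonlinear equations.

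The work closest to ours in method is \cite{BCK}, and we owe to it the underlying mechanism: cubes of mass are treated in turn, rigid translations alternate with smaller copies of the construction, and these copies are responsible for changing the size of the cubes. The resulting balance of exponents is also that of \cite{BCK}. The field which translates a cube is the building block of \cite{BCD,K}, and the notion of flexibility through an iteration on approximate solutions comes from \cite{MSz,CCK}. What we add is a single operation, the transfer of mass from a cube to a cube above it, which splits into straight translations and finitely many operations of the same kind. A plain induction then replaces the fixed point framework of \cite{BCK}, and the norm profile can be read off from its first step. In comparison with \cite{CCK}, there is no mollification, anti-divergence, averaging along orbits, corrector, or estimate on higher derivatives. No result from the papers above is used in the proof.

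\paragraph{Outline of the proof.}
It is enough to compress a cube of mass onto a smaller cube in such a way that $\norm{\rho(t)}_{L^q}^q$ is almost affine in time. Running this solution back and forth then produces any profile.

As a first approximation we take $b=0$ and let the mass fade out of a cube $A$ and into a cube $B$ lying above it. We call this a \emph{virtual transfer}; it does not solve \eqref{CE}. To improve it, we cut $A$ and $B$ into $N^d$ subcubes $A_i$ and $B_i$, and we move the pieces one after the other according to the scheme
\begin{equation*}
A_i\ \xrightarrow{\ \text{virtual transfer}\ }\ C_i\ \xrightarrow{\ \text{translation}\ }\ D_i\ \xrightarrow{\ \text{virtual transfer}\ }\ B_i .
\end{equation*}
Here $C_i$ and $D_i$ are tiny cubes of equal size, placed just above $A_i$ and just below $B_i$. If $A$ is emptied and $B$ is filled from the top down, the translation takes place in empty space and solves \eqref{CE} exactly. The new virtual transfers carry twice as much mass in total as the old one, but over distances $N$ times shorter. Hence, after $n$ repetitions, the error in the equation is of order $(2/N)^n$.

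A cube translated at step $n$ has mass $N^{-dn}$, and it covers a distance of order $N^{-n}$ in time $(3N^d)^{-n}$. If its side is of order $N^{-an}$, its density and the field which moves it have sizes
\begin{equation*}
\big(N^{-d(1-a/q')}\big)^n\quad\text{in $L^q$},\qquad\qquad \big(3N^{d-1-a(d/p-1)}\big)^n\quad\text{in $W^{1,p}$},
\end{equation*}
respectively. For large $N$ both are summable if $a<q'$ and $a(d/p-1)>d-1$, and \eqref{hyp} provides such an exponent $a>1$.

In Section \ref{sec-transfer} we state the compression result and deduce Theorem \ref{thm-main} from it. Section \ref{sec-lemmas} contains two lemmas on cubes, Section \ref{sec-construction} the induction, and Section \ref{sec-estimates} the estimates and the passage to the limit.

\section{The transfer theorem}\label{sec-transfer}

From now on $d,p,q$ are as in Theorem \ref{thm-main}, and $c$ denotes constants which depend only on them. We identify $\T^d$ with $[0,1)^d$ and write $X\coloneqq L^{q'}\cap W^{1,p}(\T^d;\R^d)$, with the sum of the two norms. If $\rho\in C_tL^q_x$ and $b\in C_tX$, then $\rho b\in C_tL^1_x$. Therefore \eqref{CE} holds in the sense of distributions on a time interval if and only if, for every $\psi\in C^\infty(\T^d)$, the function $t\mapsto\int\psi\rho(t)$ is $C^1$ on that interval and
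\begin{equation}\label{weak}
\frac{d}{dt}\int_{\T^d}\psi\,\rho(t)=\int_{\T^d}\rho(t)\,b(t)\cdot\nabla\psi .
\end{equation}

A \emph{cube} is a set $Q(x,r)\coloneqq x+(-r/2,r/2)^d$. For $A=Q(x,r)$ we put
\begin{equation}\label{mu}
2A\coloneqq Q(x,2r),\qquad \mu_A\coloneqq r^{-d}\mathbf 1_A,\qquad\text{so that}\quad\norm{\mu_A}_{L^q}=r^{-d/q'} .
\end{equation}
Given $r_0\in(0,\frac14]$, we consider the cubes
\begin{equation*}
A_0\coloneqq Q\big((\tfrac12,\dots,\tfrac12,\tfrac14),\tfrac14\big),\qquad B_0\coloneqq Q\big((\tfrac12,\dots,\tfrac12,\tfrac34),r_0\big)
\end{equation*}
and the profile
\begin{equation*}
F(t)\coloneqq\Big((1-t)\norm{\mu_{A_0}}_{L^q}^q+t\norm{\mu_{B_0}}_{L^q}^q\Big)^{1/q},\qquad t\in[0,1].
\end{equation*}

\begin{thm}\label{thm-transfer}
For every $r_0\in(0,\frac14]$ and $\epsilon>0$ there is a solution $(\rho,b)$ of \eqref{CE}, with $\rho\in C([0,1],L^q)$ nonnegative and $b\in C([0,1],X)$ divergence-free, such that
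\begin{equation*}
\rho(0)=\mu_{A_0},\qquad\rho(1)=\mu_{B_0},\qquad\max_{t\in[0,1]}\Big|\norm{\rho(t)}_{L^q}-F(t)\Big|<\epsilon .
\end{equation*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Pick a smooth function $\tilde\phi$ with $\phi<\tilde\phi<\phi+\epsilon/2$ on $[0,1]$. Since $\min\tilde\phi>0$ and $q'<\infty$, by \eqref{mu} we can choose first $m>0$ and then $r_0$ so small that $mF(0)<\tilde\phi<mF(1)$ on $[0,1]$. The function
\begin{equation*}
h\coloneqq\frac{(\tilde\phi/m)^q-F(0)^q}{F(1)^q-F(0)^q}
\end{equation*}
is smooth, takes values in $(0,1)$, and satisfies $mF(h(t))=\tilde\phi(t)$. Let $(\bar\rho,\bar b)$ be given by Theorem \ref{thm-transfer} with $\epsilon/(2m)$ in place of $\epsilon$, and set
\begin{equation*}
\rho(t)\coloneqq m\,\bar\rho(h(t)),\qquad b(t)\coloneqq h'(t)\,\bar b(h(t)).
\end{equation*}
This pair has the required regularity, $\rho\ge0$ and $\diver b=0$. It satisfies \eqref{weak} by the chain rule, for which $h$ need not be monotone. Finally, $\big|\norm{\rho(t)}_{L^q}-\tilde\phi(t)\big|<\epsilon/2$ for every $t$.
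\end{proof}

\section{The basic lemmas}\label{sec-lemmas}

For two cubes $A$ and $B$, we denote by $[A,B]$ the smallest product of open intervals containing both, and we call it their \emph{box}. The direction $e_d$ is thought of as vertical, and the last coordinate as the height.

\paragraph{The scales.}
Condition \eqref{hyp} can be rewritten as $q'(d/p-1)>d-1$. Thus
\begin{equation*}
\sigma\coloneqq\min\Big\{\frac d{q'},\,\frac dp-1\Big\}
\end{equation*}
satisfies $q'\sigma>d-1$, and we can fix $a\in(1,q')$ with $a\sigma>d-1$. Let $N\ge3$ be any integer so large that
\begin{equation}\label{N-large}
N^{a-1}\ge2,\qquad 3N^{d-1-a\sigma}<1 .
\end{equation}
We write $M\coloneqq N^d$ and define, for $n\ge0$, two lengths, a mass and a duration:
\begin{equation*}
\ell_n\coloneqq\tfrac14N^{-n},\qquad r_n\coloneqq r_0N^{-an},\qquad m_n\coloneqq M^{-n},\qquad\tau_n\coloneqq(3M)^{-n}.
\end{equation*}

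\paragraph{The building block.}
The first lemma translates a cube through empty space. It is well known, see \cite{BCD,K} and \cite[Section 2.2]{CK}, and we recall its proof.

\begin{lem}\label{lem-block}
Let $C=Q(x,r)$ and $D=Q(y,r)$ satisfy $[2C,2D]\subset(0,1)^d$, and let $I$ be a closed interval of length $\tau$. There are a smooth path $\gamma:I\to\R^d$ along the segment from $x$ to $y$ and a smooth divergence-free field $w:I\times\T^d\to\R^d$, vanishing near the endpoints of $I$, such that:
\begin{itemize}
\item[(i)] if $m\ge0$ and $g\in L^q(\T^d)$ vanishes on $[2C,2D]$, then $g+m\mu_{Q(\gamma(t),r)}$ solves \eqref{CE} on $I$ with field $w$;
\item[(ii)] $\norm{w(t)}_X\le c\,|y-x|\,\tau^{-1}r^\sigma$ for every $t\in I$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(Q(0,2))$ with $\chi=1$ on $Q(0,1)$. Let $\xi\coloneqq y-x$, let $\nu$ be a unit vector orthogonal to $\xi$, and put $f(z)\coloneqq\chi(z)\,\nu\cdot z$. The field
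\begin{equation*}
\bar w\coloneqq(\nu\cdot\nabla f)\,\xi-(\xi\cdot\nabla f)\,\nu
\end{equation*}
is divergence-free, is supported in $Q(0,2)$, equals $\xi$ on $Q(0,1)$, and satisfies $\norm{\bar w}_{C^1}\le c|\xi|$. Take a smooth $\zeta:I\to[0,1]$, equal to $0$ near the left endpoint and to $1$ near the right one, with $|\zeta'|\le2/\tau$. Define
\begin{equation*}
\gamma(t)\coloneqq x+\zeta(t)\xi,\qquad w(t,z)\coloneqq\zeta'(t)\,\bar w\Big(\frac{z-\gamma(t)}r\Big).
\end{equation*}
Since $w(t)=\dot\gamma(t)$ on $Q(\gamma(t),r)$, the density $\mu_{Q(\gamma(t),r)}$ solves \eqref{CE}. Moreover $w(t)$ is supported in $Q(\gamma(t),2r)$, which lies in $[2C,2D]$ by convexity. Hence $gw=0$, and (i) follows. By scaling, the norms $\norm{w(t)}_{L^{q'}}$ and $\norm{w(t)}_{W^{1,p}}$ are at most $c|\xi|\tau^{-1}r^{d/q'}$ and $c|\xi|\tau^{-1}r^{d/p-1}$. This gives (ii), as $r\le1$.
\end{proof}

\paragraph{Pairs of cubes.}
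The second lemma shows that the following configuration reproduces itself at the next scale and leaves room for the translations.

\begin{defn}
Two cubes $(A,B)$ in $(0,1)^d$ form an $n$-pair if their sides belong to $[r_n,\ell_n]$ and the center of $B$ is the center of $A$ plus $2\ell_ne_d$.
\end{defn}

\noindent For instance, $(A_0,B_0)$ is a $0$-pair. Every $n$-pair satisfies $[A,B]\subset(0,1)^d$ and $\diam[A,B]\le c\ell_n$.

Given an $n$-pair $(A,B)$, we cut $A$ into $M$ equal cubes $A_1,\dots,A_M$ and $B$ into $M$ equal cubes $B_1,\dots,B_M$, up to null sets. We number both families \emph{from the top down}, so that the height of the centers is nonincreasing in the index. Denoting by $x_i$ and $y_i$ the centers of $A_i$ and $B_i$, we set
\begin{equation*}
C_i\coloneqq Q(x_i+2\ell_{n+1}e_d,\,r_{n+1}),\qquad D_i\coloneqq Q(y_i-2\ell_{n+1}e_d,\,r_{n+1}).
\end{equation*}
Below, the indices $i$ and $j$ always range over $\{1,\dots,M\}$.

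\begin{lem}\label{lem-pairs}
For every $i$, both $(A_i,C_i)$ and $(D_i,B_i)$ are $(n+1)$-pairs. The three boxes
\begin{equation}\label{boxes}
[A_i,C_i],\qquad[2C_i,2D_i],\qquad[D_i,B_i]
\end{equation}
are contained in $[A,B]$, and they meet no $A_j$ with $j>i$ and no $B_j$ with $j<i$.
\end{lem}

\begin{proof}
By \eqref{N-large}, the sides of $A_i$ and $B_i$ belong to $[r_n/N,\ell_n/N]\subset[2r_{n+1},\ell_{n+1}]$. Let $S_i$ be the closed horizontal slab between the top face of $A_i$ and the bottom face of $B_i$. Its thickness is at least $\ell_n\ge3\ell_{n+1}$. The cube $2C_i$ has the same vertical axis as $A_i$, it is not larger than $A_i$, and its points lie between $\ell_{n+1}$ and $2\ell_{n+1}$ above the top face of $A_i$. The symmetric statement holds for $2D_i$ and $B_i$. Hence
\begin{equation*}
2C_i\cup2D_i\subset S_i\cap[A,B],\qquad[A_i,C_i]\subset A_i\cup S_i,\qquad[D_i,B_i]\subset S_i\cup B_i .
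\end{equation*}
It follows that $(A_i,C_i)$ and $(D_i,B_i)$ are $(n+1)$-pairs, and that the three boxes lie both in $[A,B]$ and in $A_i\cup S_i\cup B_i$. By the choice of the numbering, the cubes $A_j$ with $j>i$ lie below $S_i$ and the cubes $B_j$ with $j<i$ lie above it, so none of them meets $A_i\cup S_i\cup B_i$.
\end{proof}

\section{Construction of the approximate solutions}\label{sec-construction}

Our approximate solutions are allowed to violate \eqref{CE} in one explicit way only.

\begin{defn}
We say that $(\rho,b)$ is a virtual transfer of order $n$ on the interval $[t_0,t_0+\tau_n]$, with data $(A,B,g)$, if $(A,B)$ is an $n$-pair, $g\in L^q(\T^d)$ is nonnegative and vanishes on $[A,B]$, and
\begin{equation}\label{virtual}
\rho(t_0+s\tau_n)=g+m_n\big((1-s)\mu_A+s\mu_B\big),\qquad b(t_0+s\tau_n)=0\qquad\text{for every $s\in[0,1]$}.
\end{equation}
\end{defn}

\noindent We construct nonnegative densities $\rho_n\in C([0,1],L^q)$ and smooth divergence-free fields $b_n$ with the following property:
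\begin{itemize}
\item[$(\mathrm P_n)$] $[0,1]$ is divided into finitely many closed intervals with disjoint interiors. On $(2M)^n$ of them $(\rho_n,b_n)$ is a virtual transfer of order $n$, and on each of the others it solves \eqref{CE}.
\end{itemize}
We start from the virtual transfer $(\rho_0,b_0)$ of order $0$ on $[0,1]$ with data $(A_0,B_0,0)$.

\paragraph{The inductive step.}
Suppose that $(\rho_n,b_n)$ satisfies $(\mathrm P_n)$. We modify it only on the $(2M)^n$ intervals of its virtual transfers. Let $I$ be one of them, with data $(A,B,g)$, and let $A_i,B_i,C_i,D_i$ be as in Lemma \ref{lem-pairs}. The mass which rests while the $i$-th piece travels is
\begin{equation}\label{gi}
g_i\coloneqq g+m_{n+1}\sum_{j>i}\mu_{A_j}+m_{n+1}\sum_{j<i}\mu_{B_j}.
\end{equation}
By Lemma \ref{lem-pairs}, $g_i$ vanishes on the three boxes \eqref{boxes}. We divide $I$ into $M$ consecutive \emph{rounds} of equal length, and each round into three intervals of length $\tau_{n+1}$. On the three intervals of the $i$-th round we define $(\rho_{n+1},b_{n+1})$ to be, in this order:
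\begin{itemize}
\item[(1)] the virtual transfer of order $n+1$ with data $(A_i,C_i,g_i)$;
\item[(2)] the solution $\big(g_i+m_{n+1}\mu_{Q(\gamma(t),r_{n+1})},\,w\big)$ given by Lemma \ref{lem-block} for the cubes $C_i$ and $D_i$;
\item[(3)] the virtual transfer of order $n+1$ with data $(D_i,B_i,g_i)$.
\end{itemize}
During the $i$-th round the density passes continuously in $L^q$ from $g_i+m_{n+1}\mu_{A_i}$ to $g_i+m_{n+1}\mu_{B_i}$. Since $m_{n+1}\sum_j\mu_{A_j}=m_n\mu_A$ and $m_{n+1}\sum_j\mu_{B_j}=m_n\mu_B$, we have
\begin{gather*}
g_1+m_{n+1}\mu_{A_1}=g+m_n\mu_A,\qquad g_M+m_{n+1}\mu_{B_M}=g+m_n\mu_B,\\
g_i+m_{n+1}\mu_{B_i}=g_{i+1}+m_{n+1}\mu_{A_{i+1}}\qquad\text{for $i<M$}.
\end{gather*}
So $\rho_{n+1}$ is continuous on $I$ and agrees with $\rho_n$ at the endpoints of $I$. The field $b_{n+1}$ is smooth and divergence-free, because it is the sum of $b_n$ and finitely many building blocks, each extended by zero in time. Every virtual transfer of order $n$ has been replaced by $2M$ virtual transfers of order $n+1$ and $M$ exact solutions, and thus $(\mathrm P_{n+1})$ holds. Note also that $\rho_n(0)=\mu_{A_0}$ and $\rho_n(1)=\mu_{B_0}$ for every $n$.

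\section{Estimates and proof of the transfer theorem}\label{sec-estimates}

We keep the notation of the inductive step. There are three quantities to bound.

\paragraph{Estimate on the density.}
Set
\begin{equation*}
\eta_n\coloneqq m_nr_n^{-d/q'}=r_0^{-d/q'}\big(N^{-d(1-a/q')}\big)^n .
\end{equation*}
By \eqref{mu}, $\norm{m_n\mu_E}_{L^q}\le\eta_n$ for every cube $E$ of side at least $r_n$. In the $i$-th round, $\rho_{n+1}(t)-g_i$ is a convex combination of functions $m_{n+1}\mu_E$ with $E$ of side at least $r_{n+1}$, so
\begin{equation}\label{est-round}
\norm{\rho_{n+1}(t)-g_i}_{L^q}\le\eta_{n+1}.
\end{equation}
For $t\in I$, both $g_i-g$ and $\rho_n(t)-g$ lie between $0$ and $m_n(\mu_A+\mu_B)$, whence $\norm{g_i-\rho_n(t)}_{L^q}\le2\eta_n$. As $\eta_{n+1}\le\eta_n$, we obtain
\begin{equation}\label{est-density}
\norm{\rho_{n+1}-\rho_n}_{C_tL^q_x}\le3\eta_n .
\end{equation}

\paragraph{Estimate on the field.}
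At each time, $b_{n+1}-b_n$ is either zero or a single building block. This block moves a cube of side $r_{n+1}$ over a distance at most $\diam[A,B]\le c\ell_n$ in time $\tau_{n+1}$. By Lemma \ref{lem-block}(ii),
\begin{equation}\label{est-field}
\norm{b_{n+1}-b_n}_{C_tX}\le c\,\ell_n\tau_{n+1}^{-1}r_{n+1}^\sigma\le cN\big(3N^{d-1-a\sigma}\big)^{n+1}.
\end{equation}

\paragraph{Estimate on the error.}
For $\psi\in C^\infty(\T^d)$ consider the continuous function
\begin{equation*}
R_n(t)\coloneqq\int_{\T^d}\psi\,\big(\rho_n(t)-\rho_n(0)\big)-\int_0^t\!\int_{\T^d}\rho_nb_n\cdot\nabla\psi ,
\end{equation*}
which vanishes at $t=0$. It is constant on each interval where $(\rho_n,b_n)$ solves \eqref{CE}. On the interval of a virtual transfer it is affine by \eqref{virtual}, and its increment has absolute value
\begin{equation*}
m_n\Big|\int_{\T^d}\psi\,(\mu_B-\mu_A)\Big|\le m_n\norm{\nabla\psi}_{L^\infty}\diam[A,B]\le c\,m_n\ell_n\norm{\nabla\psi}_{L^\infty}.
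\end{equation*}
There are $(2M)^n$ such intervals, and therefore
\begin{equation}\label{est-error}
\max_{t\in[0,1]}|R_n(t)|\le c\,(2/N)^n\norm{\nabla\psi}_{L^\infty}.
\end{equation}

\paragraph{Conclusion.}
It remains to let $n\to\infty$ and then to choose $N$.

\begin{proof}[Proof of Theorem \ref{thm-transfer}]
The right-hand sides of \eqref{est-density} and \eqref{est-field} are summable in $n$, by $a<q'$ and \eqref{N-large}. Hence $\rho_n\to\rho$ in $C([0,1],L^q)$ and $b_n\to b$ in $C([0,1],X)$, where $\rho\ge0$, $\diver b=0$, $\rho(0)=\mu_{A_0}$ and $\rho(1)=\mu_{B_0}$. By H\"older's inequality, $\rho_nb_n\to\rho b$ in $C([0,1],L^1)$. Since $N\ge3$, passing to the limit in \eqref{est-error} gives the integrated form of \eqref{weak}. Thus $(\rho,b)$ solves \eqref{CE}.

To compute the norm of $\rho(t)$ we look at the first step of the construction, in which $I=[0,1]$, the data are $(A_0,B_0,0)$, and the $i$-th round is $[\frac{i-1}M,\frac iM]$. For $t$ in this round, \eqref{est-round} and \eqref{est-density} yield
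\begin{equation}\label{profile-1}
\norm{\rho(t)-g_i}_{L^q}\le4\sum_{n\ge1}\eta_n=\frac{4\,r_0^{-d/q'}}{N^{d(1-a/q')}-1}.
\end{equation}
By \eqref{gi}, the function $g_i$ equals $\mu_{A_0}$ on $M-i$ of the subcubes of $A_0$, equals $\mu_{B_0}$ on $i-1$ of the subcubes of $B_0$, and vanishes elsewhere. So $\norm{g_i}_{L^q}^q=\frac{M-i}MF(0)^q+\frac{i-1}MF(1)^q$, and
\begin{equation}\label{profile-2}
\Big|\norm{g_i}_{L^q}-F(t)\Big|^q\le\Big|\norm{g_i}_{L^q}^q-F(t)^q\Big|\le\frac{F(0)^q+F(1)^q}{N^d}.
\end{equation}
Since $r_0$, $a$ and $F$ do not depend on $N$, the right-hand sides of \eqref{profile-1} and \eqref{profile-2} tend to zero as $N\to\infty$. For $N$ large enough we conclude that $\max_{t\in[0,1]}\big|\norm{\rho(t)}_{L^q}-F(t)\big|<\epsilon$.
\end{proof}

\end{document}
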